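\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dn}{\operatorname{det}_n}

\begin{document}
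\title{Determinants of maps of vector bundles and Dixon's theorem on surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}\textbf{Abstract.} We study determinantal representations of curves on a polarized surface $(X,H)$. We show that if $K_X\cdot H<0$, then for any two vector bundles $E,F$ of the same rank and all $n\gg0$, a general section of $\det F(nH)\otimes(\det E)^{-1}$ is the determinant of a map $E\ra F(nH)$. This property characterizes the polarized surfaces with $K_X\cdot H<0$. In particular every vector bundle of rank $\geq2$ on $\p^2$ is abundant in the sense of El Mazouni, Nagaraj and Sarkar.
\end{flushleft}

\section{Introduction.}
To write the equation of a curve as a determinant is a classical problem. Dixon proved in 1902 that a general plane curve is defined by the determinant of a matrix of linear forms (\cite{Dix}). These matrices correspond to line bundles without cohomology on the curve (\cite{Vin}), and matrices with entries of higher degree correspond to other line bundles (\cite{Bea}).

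A matrix of forms is a map between two direct sums of line bundles on $\p^2$. The problem makes sense for arbitrary vector bundles on an arbitrary variety, and we begin with the set-up in this generality.

Let $X$ be a smooth complex projective variety and $H$ an ample divisor. Let $E$ and $F$ be vector bundles of the same rank $r\geq2$, and put $L_n:=\det F(nH)\otimes(\det E)^{-1}$. We have the \emph{determinant map}
\[\dn:\Hom(E,F(nH))\ra H^0(X,L_n).\]
The question is whether $\dn$ is dominant for $n\gg0$, i.e.\ whether a general divisor in $|L_n|$ is the degeneracy locus of a map between the two \emph{given} bundles. For $E=\mo_X^{\oplus r}$ this question was taken up by El Mazouni, Nagaraj and Sarkar in \cite{ENS}. They call $F$ \emph{$H$-abundant} if for all $n\gg0$ a general divisor in $|L_n|$ is such a degeneracy locus up to an automorphism of $X$, and \emph{abundant} if this holds for every ample $H$. They show by counting parameters that an $H$-abundant bundle can exist only if $\dim X\leq2$, and on a surface only if $K_X\cdot H\leq0$ (Theorem 1.6 in \cite{ENS} and its proof).

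On surfaces, the positive results known to us concern particular bundles. Chiantini and Migliore treat direct sums of line bundles on $\p^2$ (\cite{CM}). From their theorem, El Mazouni, Nagaraj and Sarkar deduce the abundance of several indecomposable bundles on $\p^2$: the duals of the syzygy bundles of the complete linear systems (hence the tangent bundle), the restriction of the null correlation bundle, and three Steiner bundles. They also treat the trivial bundle of rank 2 on $\p^1\times\p^1$. Their deduction on $\p^2$ uses that a general presentation matrix of the given shape defines the given bundle up to a change of coordinates, so it does not apply to bundles with moduli beyond those changes.

In this article we allow all bundles and all polarized surfaces with $K_X\cdot H<0$.

\begin{thm}[Theorem \ref{main}]\label{begin}
Let $X$ be a smooth projective surface and $H$ an ample divisor with $K_X\cdot H<0$. Let $E,F$ be any two vector bundles of the same rank $r\geq2$ on $X$. Then
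\[\dn:\Hom(E,F(nH))\ra H^0(X,L_n)\]
is dominant for all $n\gg0$.
\end{thm}

No stability or genericity is required of $E$ and $F$. The theorem applies to every polarization on $\p^2$, on a del Pezzo surface or on a toric surface, and to some polarizations on every birationally ruled surface. It fails whenever $K_X\cdot H\geq0$. It follows that on a surface with $K_X$ not numerically trivial, either all bundles of rank $\geq2$ are abundant or none is, according as $-K_X$ is pseudoeffective or not (Corollary \ref{abund}).

The source and the target of $\dn$ both have dimension $\frac12r^2H^2n^2+O(n)$, so Serre vanishing alone does not decide the question. We construct a map at which $\dn$ is submersive as a long composite of elementary modifications along curves. The intermediate bundles are general bundles of large discriminant, whose restrictions to these curves are general. A modification along a curve $D$ has two obstruction sheaves, whose Euler characteristics add up to $-(r-1)K_X\cdot D$. This is where the sign of $K_X\cdot H$ enters.

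Splitting off one curve at a time is in the spirit of Hirschowitz's m\'ethode d'Horace (\cite{Hir}). We also borrow two ways of killing obstructions: modification of a sheaf at general points (see \cite{Art}), and attaching vertical rational curves to a section, due to Graber, Harris and Starr (\cite{GHS}), which we express with Quot-schemes. The pieces are joined by the irreducibility of the stack of prioritary sheaves (\cite{HL}, \cite{Wal}).

Section 2 fixes the notation and states the results that we quote. In Section 3 we study the differential of the determinant at a composite map, and in Section 4 we prove Theorem \ref{begin}. The appendix contains the converse and the application to abundant bundles.

\section{Notations and Preliminaries.}
\begin{enumerate}
\item The base field is $\bc$, and $X$ is smooth, connected and projective. The integer $r\geq2$ is fixed, and a \emph{bundle} is a locally free sheaf of rank $r$. We write $\ad G$ for the sheaf of traceless endomorphisms of a bundle $G$, and $G_x$ for the fibre of $G$ at a point $x$.

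\item For a sheaf $G$ of rank $r$ on a surface, $\Delta(G):=2rc_2(G)-(r-1)c_1(G)^2$. It is unchanged by twisting with a line bundle, and for a bundle we have
\[\chi(\ad G)=(r^2-1)\chi(\mo_X)-\Delta(G).\]
A pair $(c,\Delta)\in\NS(X)\times\mathbb{Z}$ is \emph{admissible} if $\Delta+(r-1)c^2\equiv0\pmod{2r}$.

\item\label{ruled} Let $X$ be a surface with $K_X\cdot H<0$ for an ample $H$. All its plurigenera vanish. By Enriques' theorem, either $X=\p^2$, or there is a birational morphism $X\ra Y$ to a $\p^1$-bundle over a smooth curve $\Gamma$. In the second case we denote the projection by $\pi:X\ra\Gamma$; it satisfies $R\pi_*\mo_X=\mo_\Gamma$. By a \emph{fibre} we mean a fibre of $\pi$, or a line if $X=\p^2$. We fix a smooth fibre $f$. Then $(K_X+f)\cdot f=-2$, and $X$ carries a divisor of degree 1 on $f$.

\item\label{bal} A torsion free sheaf $G$ on such a surface is \emph{balanced} if on some, hence on a general, smooth fibre it is locally free and splits as $\bigoplus\mo_{\p^1}(a_i)$ with $|a_i-a_j|\leq1$. This is an open condition in flat families. If $G$ is balanced, then for every fibre $f'$ a map $G\ra G(K_X+f')$ vanishes on a general fibre. Hence $\Ext^2(G,G(-f'))=0$ for all $f'$, that is, $G$ is \emph{prioritary}.

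\item\label{irr} The stack of prioritary torsion free sheaves with given rank $r\geq2$, $c_1\in\NS(X)$ and $c_2$ is irreducible or empty. This is due to Hirschowitz and Laszlo for $\p^2$ (Th\'eor\`eme 3.1 in \cite{HL}) and to Walter for birationally ruled surfaces (Proposition 2 in \cite{Wal}). We denote by $\mm(c,\Delta)$ the open substack of balanced sheaves of rank $r$, first Chern class $c$ and discriminant $\Delta$. Any two nonempty open substacks of $\mm(c,\Delta)$ meet.

\item On a smooth connected projective curve, the stack of bundles with a given determinant is smooth and irreducible.
\end{enumerate}

\section{The differential of the determinant map.}
In this section $X$ is a curve or a surface. We call a map of bundles $\phi:E\ra F$ \emph{tame} if it is injective and has rank $\geq r-1$ at every point. Let $L_\phi:=\det F\otimes(\det E)^{-1}$, let $C_\phi$ be the divisor of $\det\phi$, and let $\phi^{\#}:F\ra E\otimes L_\phi$ be the adjugate of $\phi$. If $\phi$ is tame then $\phi^{\#}$ vanishes nowhere, and we define a locally free sheaf $\mz_\phi$ by
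\begin{equation}\label{defz}
0\ra\mz_\phi\ra\sHom(E,F)\xrightarrow{\;u\,\mapsto\,\tr(\phi^{\#}u)\;}L_\phi\ra0.
\end{equation}
On global sections the map to $L_\phi$ is the differential of the determinant at $\phi$. We call $\phi$ \emph{free} if it is tame and
\[H^1(\mz_\phi)=H^1(L_\phi)=0.\]
Transposes and twists of free maps are free. The following lemma is immediate from (\ref{defz}).

\begin{lemma}\label{dom}
If there is a free map $\phi:E\ra F$, then $H^1(\sHom(E,F))=0$ and $\det:\Hom(E,F)\ra H^0(L_\phi)$ is dominant.
\end{lemma}

For $\phi$ tame, define $\ma_\phi$ and $\mb_\phi$ by the exact sequences
\begin{equation}\label{defab}
\begin{gathered}
0\ra\ad E\xrightarrow{\;v\,\mapsto\,\phi v\;}\mz_\phi\ra\ma_\phi\ra0,\\
0\ra\ad F\xrightarrow{\;v\,\mapsto\,v\phi\;}\mz_\phi\ra\mb_\phi\ra0.
\end{gathered}
\end{equation}
In suitable local frames $\phi=\diag(x,I_{r-1})$, with $x$ an equation of $C_\phi$. Write a local section of $\sHom(E,F)$ in the corresponding blocks $u_{ij}$, $1\leq i,j\leq2$. Then $\mz_\phi$ is given by $u_{11}=-x\tr u_{22}$, so that $u_{12},u_{21},u_{22}$ are coordinates on it. The image of $\ad E$ is given by $x\mid u_{12}$, and the image of $\ad F$ by $x\mid u_{21}$. Let $N$, $P$ and $Q$ be the kernel, image and cokernel of $\phi|_{C_\phi}$. They are locally free on $C_\phi$ of ranks $1$, $r-1$ and $1$, and $Q\cong N\otimes L_\phi$. The local description gives
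\begin{equation}\label{ab}
\mb_\phi\cong\sHom(N,P),\qquad\ma_\phi\cong\sHom(P,Q)\cong\mb_\phi^{\vee}\otimes L_\phi,
\end{equation}
where the dual is taken on $C_\phi$.

\begin{lemma}\label{open}
(1) In a family of maps of bundles, tameness is an open condition. On the tame locus $h^1(\mz_\phi)$, $h^1(\ma_\phi)$ and $h^1(L_\phi)$ are upper semicontinuous.

(2) Let $(G_t)$ be a family of bundles. A free map $E\ra G_0$ extends to a family of free maps $E\ra G_t$ near $t=0$. A tame map $\psi:G_0\ra F$ with $H^1(\ma_\psi)=H^1(\sHom(G_0,F))=0$ extends near $t=0$ to a family of maps $G_t\ra F$ with the same properties.
\end{lemma}
\begin{proof}
Tameness is open because $X$ is proper. Over the tame locus the sheaves $\mz_\phi$ form a flat family by (\ref{defz}). So do the $\ma_\phi$, since the first map in (\ref{defab}) is injective for every member of the family. This gives (1). In (2) the maps extend by cohomology and base change, because $H^1$ of the relevant $\sHom$ vanishes, and their properties persist by (1).
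\end{proof}

\begin{lemma}\label{gen}
Let $\psi:G\ra F$ be tame and let $\sHom(E,G)$ be globally generated. For general $\phi:E\ra G$, the composite $\psi\phi$ is tame and $C_\phi$ is smooth. Moreover $C_\phi$ avoids any finite set, and is transverse to any smooth curve, given in advance.
\end{lemma}
\begin{proof}
Evaluation $\Hom(E,G)\ra\Hom(E_x,G_x)$ is surjective for all $x$. The condition that $\psi_x\phi_x$ have rank $\leq r-2$ has codimension 4 if $x\notin C_\psi$. If $x\in C_\psi$, it says that a map $\bc^r\ra\bc^{r-1}$ is not surjective, and has codimension 2. As $\dim C_\psi\leq1$, a general $\phi$ avoids these conditions, and it is injective. The other assertions follow from generic smoothness, since the matrices of rank $r-1$ form a smooth locally closed hypersurface.
\end{proof}

The next lemma is the basis of our induction.

\begin{lemma}\label{comp}
Let $\phi:E\ra G$ and $\psi:G\ra F$ be maps of bundles such that $\psi\phi$ is tame. Then $\phi$ and $\psi$ are tame, and there are exact sequences
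\[0\ra\mz_\phi\ra\mz_{\psi\phi}\ra\ma_\psi\ra0,\qquad
0\ra\ma_\phi\ra\ma_{\psi\phi}\ra\ma_\psi\ra0.\]
In particular $\psi\phi$ is free if $\phi$ is free and $H^1(\ma_\psi)=H^1(L_{\psi\phi})=0$.
\end{lemma}
\begin{proof}
Tameness of the factors is clear. Locally write $E=E_1\oplus E_2$ and $F=F_1\oplus F_2$, with summands of ranks $1$ and $r-1$, so that $\psi\phi$ maps $E_1$ to $F_1$ and $E_2$ isomorphically to $F_2$. Then $G=\psi^{-1}(F_1)\oplus\phi(E_2)$. So we can choose frames in which both $\phi=\diag(x,I_{r-1})$ and $\psi=\diag(y,I_{r-1})$.

In the coordinates $u_{12},u_{21},u_{22}$ on $\mz_{\psi\phi}$, the subsheaf $\psi\mz_\phi$ is given by $y\mid u_{12}$, and the subsheaf $\mz_\psi\phi$ by $x\mid u_{21}$. Their sum is $\mz_{\psi\phi}$ and their intersection is $\psi(\ad G)\phi$. These subsheaves are globally defined, hence
\[\mz_{\psi\phi}/\psi\mz_\phi\cong\mz_\psi\phi/\psi(\ad G)\phi\cong\ma_\psi.\]
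This is the first sequence. We get the second by dividing its first two terms by $\ad E$.
\end{proof}

We can now treat curves, which will give the starting point on surfaces.

\begin{prop}\label{curve}
Let $E,F$ be bundles on a curve $X$. For every line bundle $M$ of sufficiently large degree there is a free map $E\ra F\otimes M$.
\end{prop}
\begin{proof}
A nonzero $\omega\in H^0(\ad E\otimes K_X)$ is not scalar at a general point $p$, so it does not preserve a general line in $E_p$. We can therefore choose distinct points $p_1,\dots,p_k$ and lines $N_i\subset E_{p_i}$ such that no nonzero $\omega$ preserves all the $N_i$. Let $G\subset E(\sum p_i)$ consist of the sections whose polar part at $p_i$ lies along $N_i$, and let $\phi:E\ra G$ be the inclusion. It is tame.

The map $u\mapsto\phi^{-1}u$ identifies $\mz_\phi$ with the sheaf of traceless endomorphisms of $E$ with at most simple poles at the $p_i$ and polar parts in $\Hom(E_{p_i}/N_i,N_i)$. By Serre duality, $H^1(\mz_\phi)^\vee$ consists of those $\omega\in H^0(\ad E\otimes K_X)$ which are orthogonal to all these polar parts for the trace pairing, i.e.\ which preserve every $N_i$. Thus $H^1(\mz_\phi)=0$.

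Let $\deg M\gg0$ and let $\psi:G\ra F\otimes M$ be general. By Lemma \ref{gen} applied to the transposes, $\psi\phi$ is tame. The sheaf $\ma_\psi$ has finite length and $H^1(L_{\psi\phi})=0$. So $\psi\phi$ is free by Lemma \ref{comp}.
\end{proof}

\begin{coro}\label{seed}
Let $X$ be a surface as in Section 2(\ref{ruled}). There are a line bundle $M$ on $X$ and a free map $(M^{-1})^{\oplus r}\ra\mo_X^{\oplus r}$.
\end{coro}
\begin{proof}
On $\p^2$ the identity of $\mo_X^{\oplus r}$ is free. Otherwise Proposition \ref{curve} gives such a map on $\Gamma$. Its pullback is tame, with sheaves $\mz$ and $L$ pulled back from $\Gamma$. It is free because $R\pi_*\mo_X=\mo_\Gamma$.
\end{proof}

\section{Dominance of the determinant map.}
In this section $X$ is a surface and $H$ is ample with $K_X\cdot H<0$. Theorem \ref{begin} will follow from two applications of the next proposition.

\begin{prop}\label{half}
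Assume that the bundle $E$ admits a free map to $\mo_X^{\oplus r}$. Then for every bundle $F$ and all $n\gg0$ there is a free map $E\ra F(nH)$.
\end{prop}

We will pass from $\mo_X^{\oplus r}$ to a twist of a general bundle with $c_1=0$ and large $c_2$, and from there to a twist of $F$.

\begin{flushleft}\textbf{$\bigstar$ From the trivial bundle to bundles of large discriminant.}\end{flushleft}

Fix $E$ as in Proposition \ref{half}. By Lemma \ref{open}, the bundles in $\mm(c,\Delta)$ which receive a free map from $E$ form an open substack. Let $\Sigma$ be the set of pairs $(c,\Delta)$ for which this substack is nonempty. By assumption $(0,0)\in\Sigma$.

\begin{lemma}\label{van}
For each line bundle $M$ there is an integer $\Delta_0$ with the following property. If $(c,\Delta)$ is admissible and $\Delta\geq\Delta_0$, then the sheaves $G$ with $\Hom(G,G\otimes M)=H^0(M)$ form a nonempty open substack of $\mm(c,\Delta)$.
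\end{lemma}
\begin{proof}
Openness holds by semicontinuity. The statement is invariant under twisting and $\NS(X)/r\NS(X)$ is finite, so we may fix $c$. Choose a balanced direct sum of line bundles $G_0$ with $c_1(G_0)=c$. As in the proof of Proposition \ref{curve}, for every $k\geq h^0(\ad G_0\otimes M)$ there are $k$ distinct points $x_i$ and hyperplanes in the fibres $(G_0)_{x_i}$ such that no nonzero section of $\ad G_0\otimes M$ preserves all of them.

Let $G\subset G_0$ be the sheaf of sections with values in these hyperplanes. It is balanced, and $\Delta(G)=\Delta(G_0)+2rk$. A map $G\ra G\otimes M$ extends to the double duals, and the extension preserves the hyperplanes. Its traceless part is therefore zero.
\end{proof}

\begin{lemma}\label{res}
Let $D\subset X$ be a smooth connected curve and $G$ a bundle with $H^2(\ad G(-D))=0$. Let $\mU$ be a nonempty open substack of the stack of bundles of degree $c_1(G)\cdot D$ on $D$, stable under twisting by $\Pic^0(D)$. Then $G$ belongs to a family of bundles over an irreducible variety whose general member restricts on $D$ to a bundle in $\mU$.
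\end{lemma}
\begin{proof}
The hypothesis implies that $H^2(\ad G)=0$ and that $H^1(\ad G)\ra H^1(\ad G|_D)$ is surjective. Thus the stack of bundles with determinant $\det G$ is smooth at $G$, and so is its restriction morphism to the stack of bundles on $D$ with determinant $\det G|_D$. The latter stack is irreducible, and it meets $\mU$ because $\Pic^0(D)$ is divisible. A connected smooth chart around $G$ gives the family.
\end{proof}

\begin{lemma}\label{step}
Let $|D|$ be a base point free linear system with smooth connected general member, and let $b:=-K_X\cdot D$. Let $\phi:E\ra G$ be free with $G\in\mm(c,\Delta)$. Assume that $H^2(\ad G(-D))=0$, and that
\[D\cdot f=1\qquad\text{or}\qquad H^2(\ad G(-D-f))=0.\]
Then $\Sigma$ contains every admissible pair $(c+D,\Delta')$ such that
\begin{equation}\label{range}
(r-1)(4-b)\leq\Delta'-\Delta\leq(r-1)b.
\end{equation}
\end{lemma}
\begin{proof}
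Choose $D$ general in its linear system, so that $D\not\subset C_\phi$, and let $g$ be its genus. Then $D^2=2g-2+b$. Since both pairs are admissible, there is an integer $\nu$ with
\begin{equation}\label{nu}
\Delta'-\Delta=2c\cdot D-(r-1)D^2-2r\nu.
\end{equation}
Put
\[\beta:=c\cdot D-r\nu-(r-1)(g-1)=\tfrac12\big((r-1)b+\Delta'-\Delta\big).\]
By (\ref{range}) we can write $\beta=\beta_1+\dots+\beta_{r-1}$ with integers $2\leq\beta_i\leq b$.

Let $\mU$ consist of the bundles $V$ of degree $c\cdot D$ on $D$ which have a line subbundle $N$ of degree $\nu$ such that $\mb:=\sHom(N,V/N)$ satisfies
\begin{equation}\label{good}
\mb\text{ is globally generated},\qquad H^1(\mb)=0,\qquad H^1(\mb^\vee(D))=0.
\end{equation}
These conditions are open in the pair $(V,N)$. Since $H^1(\mb)=0$, the relative Quot-scheme of any deformation of $V$ is smooth over the base at $N$. So $\mU$ is open, and it is stable under twisting by $\Pic^0(D)$.

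To see that $\mU$ is nonempty, let $B_i$ be a general line bundle on $D$ with $\chi(B_i)=\beta_i$. Its degree is at least $g+1$, so it is nonspecial and globally generated. The line bundle $B_i^{-1}(D)$ is general with Euler characteristic $b-\beta_i\geq0$, so it is nonspecial too. Hence $N\otimes(\mo_D\oplus\bigoplus B_i)\in\mU$ for any $N$ of degree $\nu$.

By Lemma \ref{res} and Lemma \ref{open}, we may deform $(G,\phi)$ so that $G|_D\in\mU$, keeping all the hypotheses and the condition $D\not\subset C_\phi$. Let $N\subset G|_D$ satisfy (\ref{good}). The Quot-scheme is smooth at $N$. For $x\in D$, the differential of $N\mapsto N_x\subset G_x$ is the evaluation $H^0(\mb)\ra\mb_x$, which is surjective. After moving $N$ we may therefore assume that
\begin{equation}\label{trans}
N_x\not\subset\operatorname{Im}\phi_x\qquad\text{for each of the finitely many }x\in C_\phi\cap D.
\end{equation}

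Let $G'\subset G(D)$ be the preimage of $N(D)\subset G(D)|_D$, and let $\psi:G\ra G'$ be the inclusion. It is tame, $C_\psi=D$, and the kernel of $\psi|_D$ is $N$. By (\ref{ab}), $\mb_\psi\cong\mb$ and $\ma_\psi\cong\mb^\vee(D)$. By (\ref{trans}), $\psi\phi$ is tame. The degree of $L_\phi(D)$ on $D$ is at least $D^2>2g-2$, so $H^1(L_\phi)=0$ implies $H^1(L_\phi(D))=0$. Hence $\psi\phi$ is free by Lemma \ref{comp}. We have $c_1(G')=c+D$, and (\ref{defab}) gives
\[\Delta(G')-\Delta=\chi(\mb_\psi)-\chi(\ma_\psi)=2\beta-(r-1)b=\Delta'-\Delta.\]

Finally we show that $H^2(\ad G'(-f))=0$. Suppose first that $D\cdot f=1$. Then $\mo_D(f)\cong\mo_D(x)$ for a point $x$, so $H^1(\mb_\psi(-f))=0$ by (\ref{good}). As $G$ is balanced, $H^2(\ad G(-f))=0$, and the first sequence in (\ref{defab}) gives $H^2(\mz_\psi(-f))=0$. The second sequence then gives the vanishing. In the other case it follows from Serre duality and the inclusion $\ad G'\subset\ad G(D)$.

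By Lemma \ref{res} applied to the curve $f$, the bundle $G'$ deforms to a balanced bundle. By Lemma \ref{open} the free map deforms with it. So $(c+D,\Delta')\in\Sigma$.
\end{proof}

\begin{lemma}\label{up}
$\Sigma$ contains pairs $(c,\Delta)$ with $\Delta$ arbitrarily large.
\end{lemma}
\begin{proof}
If $X=\p^2$, take for $D$ a line, so that $b=3$. The cohomological hypothesis of Lemma \ref{step} holds for every balanced bundle. By (\ref{nu}), admissibility of $(c+D,\Delta')$ prescribes for $\Delta'-\Delta$ a class modulo $2r$ with the parity of $r-1$. One of $r-1,r+1,\dots,3(r-1)$ lies in this class, and these numbers satisfy (\ref{range}). Starting from $(0,0)$ we can thus increase $\Delta$ as often as we like.

Otherwise take for $D$ the pullback of a very ample divisor on $Y$ of degree 1 on the fibres. Adding a fibre increases $b$ by 2, so we can take $b$ arbitrarily large. We have $H^2(\mo_X(-D))=0$ because $(K_X+D)\cdot f=-1$. Lemma \ref{step} with $G=\mo_X^{\oplus r}$ then gives a pair $(D,\Delta')\in\Sigma$ with $\Delta'>(r-1)b-2r$.
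\end{proof}

The first Chern classes in Lemma \ref{up} are in general far from the ray of $H$. We now correct them, using $K_X\cdot H<0$.

\begin{prop}\label{reach}
There is an integer $\ell_0$ such that for each $\ell\geq\ell_0$ we have $(rnH,2r\ell)\in\Sigma$ for all $n\gg0$.
\end{prop}
\begin{proof}
Let $e_1,\dots,e_\rho$ be divisors generating $\NS(X)$. Choose $a$ so large that every divisor $D$ in the finite set
\[\mathcal{D}:=\{aH\}\cup\{aH\pm e_i\mid1\leq i\leq\rho\}\]
is very ample and satisfies $-K_X\cdot D\geq12$. Choose $\ell_0$ such that $2r\ell_0$ is at least the constant of Lemma \ref{van} for all the line bundles $\mo_X(K_X+D+f)$, $D\in\mathcal{D}$. Fix $\ell\geq\ell_0$.

Let $(c,\Delta)\in\Sigma$ with $\Delta\geq2r\ell$, and let $D\in\mathcal{D}$. Since $\mm(c,\Delta)$ is irreducible, it contains a bundle $G$ which receives a free map from $E$ and satisfies $H^0(\ad G(K_X+D+f))=0$. By Serre duality $H^2(\ad G(-D-f))=H^2(\ad G(-D))=0$. Let $\Delta'$ be the least integer $\geq\max\{\Delta-4r,2r\ell\}$ such that $(c+D,\Delta')$ is admissible. Then $|\Delta'-\Delta|\leq4r\leq8(r-1)$, so (\ref{range}) holds. By Lemma \ref{step},
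\begin{equation}\label{move}
(c+D,\Delta')\in\Sigma,\qquad 2r\ell\leq\Delta'<\max\{\Delta-2r,\,2r\ell+2r\}.
\end{equation}

By Lemma \ref{up} we can fix $(c,\Delta)\in\Sigma$ with $\Delta\geq2r\ell$. Write $rn=qa+s$ with $0\leq s<a$. The class $sH-c$ is a sum of classes $\pm e_i$, and the number of summands is bounded independently of $n$. So for $n\gg0$ the class $rnH-c$ is a sum of exactly $q$ elements of $\mathcal{D}$. We apply (\ref{move}) with these elements in turn. For $q$ large we arrive at a pair $(rnH,\Delta'')\in\Sigma$ with $2r\ell\leq\Delta''<2r\ell+2r$. Admissibility says that $2r$ divides $\Delta''$, hence $\Delta''=2r\ell$.
\end{proof}

\begin{flushleft}\textbf{$\bigstar$ From bundles of large discriminant to a given bundle.}\end{flushleft}

\begin{prop}\label{jump}
Let $F$ be a bundle. For arbitrarily large $\ell$ there are an integer $m$, a bundle $G\in\mm(0,2r\ell)$ and a tame map $\psi:G\ra F(mH)$ such that
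\[H^1(\ma_\psi)=H^1(\sHom(G,F(mH)))=0.\]
\end{prop}
\begin{proof}
Here we may replace $H$ by a multiple. So we assume that $\mo_X(1):=\mo_X(H)$ is very ample.

\emph{Step 1. A linear bound for the obstruction.} Choose $m_0\geq1$ with $F(m_0)$ globally generated. Let $a$ be the larger of the values of $h^1(\ma)$ at a general map $\mo_X^{\oplus r}\ra\mo_X(1)^{\oplus r}$ and at a general map $\mo_X^{\oplus r}\ra F(m_0)$. For $m\geq m_0$ choose, from right to left, general maps
\[\mo_X^{\oplus r}\ra\mo_X(1)^{\oplus r}\ra\cdots\ra\mo_X(m-m_0)^{\oplus r}\ra F(m).\]
Their composite is tame by Lemma \ref{gen}, and has $h^1(\ma)\leq am$ by Lemma \ref{comp}. So a general map $\psi_0:\mo_X^{\oplus r}\ra F(m)$ is tame and satisfies
\begin{equation}\label{linear}
h^1(\ma_{\psi_0})\leq am.
\end{equation}

Put $k:=2(a+1)$ and fix distinct smooth curves $D_1,\dots,D_k\in|H|$. Then take $m\gg0$ even, $\psi_0$ general and $\ell:=(a+1)m$. The curve $C:=C_{\psi_0}$ is smooth and ample, hence connected. It is transverse to the $D_j$ and avoids their pairwise intersections. Let $P$ and $Q$ be the image and the cokernel of $\psi_0|_C$.

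\emph{Step 2. Points on $C$.} We claim that a general set $Z$ of $\ell$ points of $C$ satisfies
\begin{equation}\label{indep}
H^1(X,I_Z\otimes F(m))=0.
\end{equation}
It suffices to find one such set. Take $Z=Z_1\cup\dots\cup Z_k$, where $Z_j$ consists of $m/2$ points of $C\cap D_j$. The exact sequences
\[0\ra I_{Z_{j+1}\cup\dots\cup Z_k}(-1)\ra I_{Z_j\cup\dots\cup Z_k}\ra\mo_{D_j}(-Z_j)\ra0\]
reduce (\ref{indep}) to the vanishing of $H^1(X,F(m-k))$ and of the groups $H^1(D_j,F(m-j+1)|_{D_j}(-Z_j))$. All of them vanish for $m\gg0$, since the bundles $F|_{D_j}$ are fixed and are twisted by line bundles of degree at least $m/2-k$.

Now let $Z=\{p_1,\dots,p_\ell\}\subset C$ be general, and choose general linear forms $\lambda_i:P_{p_i}\ra\bc$. For $I\subset\{1,\dots,\ell\}$ let $P_I\subset P$ be the common kernel of the $\lambda_i$ with $i\in I$. The dual of $H^1(P_I^\vee\otimes Q)$ is $H^0(P_I\otimes Q^{-1}\otimes K_C)$. For $I=\emptyset$ this space has dimension at most $am$ by (\ref{ab}) and (\ref{linear}). Each general pair $(p_i,\lambda_i)$ lowers the dimension by one until it is zero. Therefore
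\begin{equation}\label{teeth}
H^1(P_I^\vee\otimes Q)=0\qquad\text{whenever }|I|\geq\ell-1.
\end{equation}

\emph{Step 3. Smoothing.} Put $P_0:=P_{\{1,\dots,\ell\}}$ and $Q_0:=F(m)|_C/P_0\cong Q\oplus\mo_Z$. By (\ref{teeth}) we have $\Ext^1_C(P_0,Q_0)=0$, so the Quot-scheme of $F(m)|_C$ is smooth at $Q_0$.

Near $p_i$ choose a coordinate $z$ on $C$ and a frame $s_1,\dots,s_r$ of $F(m)|_C$ such that
\[P=\langle s_1,\dots,s_{r-1}\rangle,\qquad P_0=\langle zs_1,s_2,\dots,s_{r-1}\rangle.\]
For $v\in\Hom(P_0,Q)$, the section $v(zs_1)$ vanishes at $p_i$ if and only if $v$ extends to $P_I$ with $I=\{1,\dots,\ell\}\setminus\{i\}$. By (\ref{teeth}) and Riemann--Roch, such $v$ form a hyperplane. Choose $v$ outside these $\ell$ hyperplanes and lift it to $\Hom(P_0,Q_0)$. Let $(T,0)$ be a smooth curve in the Quot-scheme with this tangent vector, $t$ a coordinate on it, and
\[0\ra P_T\ra F(m)|_C\boxtimes\mo_T\ra Q_T\ra0\]
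the corresponding family, with members $P_t$ and $Q_t$. The sheaf $P_T$ is locally free of rank $r-1$.

Modulo $(z,t)^2$, two of the maximal minors of the first map are $z+\gamma't$ and $\pm\gamma t$, where $\gamma\neq0$ is the value of $v(zs_1)$ at $p_i$. So $(p_i,0)$ is an isolated point of the locus where this map drops rank. After shrinking $T$, that locus is $Z\times\{0\}$. The maximal minors thus define a map
\begin{equation}\label{minors}
F(m)|_C\boxtimes\mo_T\ra\overline{Q}_T:=(\det F(m)|_C\boxtimes\mo_T)\otimes(\det P_T)^{-1}
\end{equation}
to a line bundle on $C\times T$. For $t\neq0$ it is the surjection onto the line bundle $Q_t$. For $t=0$ it is the composite $F(m)|_C\ra Q\subset Q(Z)$.

Let $G_t$ be the kernel of $F(m)\ra Q_t$ on $X$. These sheaves form a flat family, and $G_0$ is a subsheaf of $\mo_X^{\oplus r}$ of colength $\ell$. Hence $G_t\in\mm(0,2r\ell)$ for general $t$. For $t\neq0$ the sheaf $G_t$ is a bundle, and the inclusion $\psi_t:G_t\ra F(m)$ is tame with $\ma_{\psi_t}\cong P_t^\vee\otimes Q_t$. Since $H^1(P_0^\vee\otimes Q_0)=0$, we get $H^1(\ma_{\psi_t})=0$ for general $t$.

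\emph{Step 4. The dual family.} For every $t$, the transpose of (\ref{minors}) embeds $\overline{Q}_t^{\,-1}(C)$ in $F(m)^\vee(C)|_C$. Let $W_t\subset F(m)^\vee(C)$ be its preimage. The sheaves $W_t$ form a flat family, because they are the members of an extension of $\overline{Q}_T^{\,-1}(C)$ by $F(m)^\vee\boxtimes\mo_T$. For $t\neq0$ we have $W_t=G_t^\vee$.

The preimage of $Q^{-1}(C)$ is the dual of the source of $\psi_0$, i.e.\ $\mo_X^{\oplus r}$. As $\overline{Q}_0=Q(Z)$, it follows that $I_Z^{\oplus r}\subset W_0\subset\mo_X^{\oplus r}$. So $H^1(W_0\otimes F(m))=0$ by (\ref{indep}). By semicontinuity $H^1(G_t^\vee\otimes F(m))=0$ for general $t$, and we take $(G,\psi)=(G_t,\psi_t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{half}]
Take $\ell$, $m$, $G$ and $\psi$ as in Proposition \ref{jump}, with $\ell\geq\ell_0$. Consider the bundles $G'\in\mm(rnH,2r\ell)$ with the following two properties:
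\begin{enumerate}
\item[(i)] $\sHom(E,G')$ is globally generated and has no $H^1$;
\item[(ii)] there is a tame map $\psi':G'\ra F((n+m)H)$ with $H^1(\ma_{\psi'})=0$, and $H^1(\sHom(G',F((n+m)H)))=0$.
\end{enumerate}
They form an open substack by semicontinuity and Lemma \ref{open}, and for $n\gg0$ it contains $G(nH)$. By Proposition \ref{reach} and the irreducibility of $\mm(rnH,2r\ell)$, for $n\gg0$ one of these bundles $G'$ receives a free map from $E$.

A general $\phi\in\Hom(E,G')$ is then free, and $\psi'\phi$ is tame by Lemma \ref{gen}. By Serre vanishing $H^1(L_{\psi'\phi})=0$ for $n\gg0$. Hence $\psi'\phi:E\ra F((n+m)H)$ is free by Lemma \ref{comp}.
\end{proof}

\begin{thm}\label{main}
Let $E,F$ be any two bundles on $X$. For all $n\gg0$ there is a free map $E\ra F(nH)$, and
\[\dn:\Hom(E,F(nH))\ra H^0(X,L_n)\]
is dominant.
\end{thm}
\begin{proof}
By Corollary \ref{seed}, Proposition \ref{half} applies to $(M^{-1})^{\oplus r}$. We get a free map $(M^{-1})^{\oplus r}\ra E^\vee(kH)$ for some $k$. Put $A:=M(kH)$. Transposing and twisting gives a free map $E\otimes A^{-1}\ra\mo_X^{\oplus r}$. Now apply Proposition \ref{half} to $E\otimes A^{-1}$ and $F\otimes A^{-1}$, and twist by $A$. We obtain a free map $E\ra F(nH)$ for all $n\gg0$, and Lemma \ref{dom} gives the dominance.
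\end{proof}

For $E=F=\mo_X^{\oplus2}$ the determinant is a nondegenerate quadratic form in four sections. So we get the following statement, which for $\p^2$ is a case of the theorem of Fr\"oberg, Ottaviani and Shapiro (\cite{FOS}).

\begin{coro}
For $n\gg0$, a general section of $\mo_X(2nH)$ is a sum of four squares of sections of $\mo_X(nH)$.
\end{coro}

\begin{rem}
Our proof gives no explicit bound on $n$. By (\ref{count}) below, any bound must grow at least linearly with $\Delta(E)+\Delta(F)$ when the rank and the first Chern classes are fixed.
\end{rem}

\begin{rem}
If $K_X\cdot H=0$, the difference (\ref{count}) does not depend on $n$. It is negative for some pairs $(E,F)$, but we do not decide for which of the remaining pairs $\dn$ is dominant.
\end{rem}

\section*{Appendix.}
\appendix
\section{The converse and abundant bundles.}
Here $X$ is any smooth projective variety of positive dimension. The necessity in the following theorem is the parameter count of \cite{ENS}.

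\begin{thm}\label{class}
Let $H$ be ample and $r\geq2$. The following are equivalent.

(1) For any two bundles $E,F$ of rank $r$, the map $\dn$ is dominant for all $n\gg0$.

(2) $X$ is a curve, or $X$ is a surface with $K_X\cdot H<0$.
\end{thm}
\begin{proof}
(2) implies (1) by Proposition \ref{curve}, Lemma \ref{dom} and Theorem \ref{main}.

Conversely, let $d:=\dim X$. The dimensions of the source and the target of $\dn$ are asymptotic to $r^2H^dn^d/d!$ and $r^dH^dn^d/d!$. So (1) implies $d\leq2$.

Let $d=2$ and $n\gg0$, and let $\phi:E\ra F(nH)$ be general. By (\ref{ab}) and adjunction, $\chi(\ma_\phi)+\chi(\mb_\phi)=-(r-1)K_X\cdot L_n$. Then (\ref{defz}) and the two sequences (\ref{defab}) give
\begin{equation}\label{count}
\begin{split}
&\dim\Hom(E,F(nH))-h^0(L_n)\\
&\qquad=-\frac{r-1}{2}K_X\cdot L_n+(r^2-1)\chi(\mo_X)-\frac{\Delta(E)+\Delta(F)}{2}.
\end{split}
\end{equation}
If $K_X\cdot H>0$, this is negative for $n\gg0$. If $K_X\cdot H=0$, take $E$ trivial and $F$ the kernel of a surjection $\mo_X^{\oplus(r+1)}\ra\mo_X(kH)$. Then $K_X\cdot L_n=0$ and $\Delta(F)=(r+1)k^2H^2$, so (\ref{count}) is negative for $k$ large.
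\end{proof}

\begin{coro}\label{abund}
Let $X$ be a surface with $K_X$ not numerically trivial. The following are equivalent.

(1) Some vector bundle of rank $\geq2$ on $X$ is abundant.

(2) Every vector bundle of rank $\geq2$ on $X$ is abundant.

(3) $-K_X$ is pseudoeffective.
\end{coro}
\begin{proof}
Clearly (2) implies (1). If (1) holds, then $K_X\cdot H\leq0$ for every ample $H$ by the result of \cite{ENS} quoted in the introduction. This gives (3), since the pseudoeffective cone of a surface is dual to the nef cone. A nonzero pseudoeffective class has positive degree with respect to every ample divisor. So (3) implies $K_X\cdot H<0$ for all ample $H$, and (2) follows from Theorem \ref{main}.
\end{proof}

\end{document}
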